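# Isomorph-Free Enumeration for Hereditary Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the enumeration, up to isomorphism, of the graphs of a hereditary class that is known only through a membership test.

Polynomial delay is known for classes closed under subgraphs. For classes closed only under induced subgraphs, general methods try exponentially many extensions per graph, and they rely on isomorphism tests that are not known to take polynomial time.

We give a deterministic algorithm with delay $O(k^{10}N_k^{2/k})$, where $k$ is the order of the last output and $N_k$ is the number of unlabeled graphs of that order in the class. This delay is polynomial for every hereditary class of at most factorial speed, and we prove that factorial speed is the exact threshold for algorithms that use only membership tests. We also obtain polynomial delay for unlabeled perfect graphs, and for the non-isomorphic induced subgraphs of an arbitrary graph.

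## 1 Introduction

Listing the graphs of a class, one per isomorphism type, is a basic task in computer-assisted graph theory and in graph mining. Most classes of interest are *hereditary*, that is, closed under isomorphism and vertex deletion. Interval, circle, line and perfect graphs are examples. We look for one algorithm that handles all hereditary classes.

> **Hereditary Enumeration**
>
> **Input:** An integer $n\ge1$.
>
> **Oracle:** A membership test for a nonempty hereditary class $\mathcal C$.
>
> **Output:** One graph from each isomorphism type of $\mathcal C$ with at most $n$ vertices.

The output may be exponentially long, so we measure the *delay*: the time before the first output, between two outputs, and after the last one. Let $N_k$ be the number of isomorphism types of order $k$ in $\mathcal C$, and $L_k$ the number of graphs of $\mathcal C$ on the vertex set $[k]=\{1,\dots,k\}$. The class has *at most factorial speed* if $L_k\le k^{ck}$ for some constant $c$ and all $k\ge1$.

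The standard general methods, such as orderly generation [19] and canonical augmentation [14], grow graphs from smaller ones. Growing a graph one vertex at a time meets two obstacles.

- A graph of order $k$ has $2^k$ extensions, of which very few may belong to $\mathcal C$. Trying all of them, even up to symmetry, need not take time polynomial in the output.
- Duplicates have to be recognized. Canonical forms can be computed in quasipolynomial time [1], and isomorphism can be tested in time $n^{o(\log n)}$ [9], but no polynomial bound is known. The problem is already as hard on line graphs, which have factorial speed.

Goldberg [8] obtained polynomial delay for the class of all graphs. There are also efficient algorithms for several structured classes, including interval and permutation graphs [12, 15, 22]. They use canonical representations specific to each class. The closest general result is the following.

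**Theorem 1 (Ramon and Nijssen [18]).** *A class that is closed under deleting vertices and edges, and has a polynomial-time membership test, can be enumerated up to isomorphism with polynomial delay.*

Their framework allows other ways of growing graphs, such as adding a vertex of bounded degree. However, it needs each graph to have only polynomially many augmentations. To our knowledge, it has remained open how far such a result extends to hereditary classes.

**Contributions.** We give an algorithm for all hereditary classes.

**Theorem 2.** *Hereditary Enumeration has a deterministic algorithm that lists the graphs by nondecreasing order, with delay $O(k^{10}N_k^{2/k})$ after an output of order $k\ge1$. Its total time is*
$$O\Big(1+\sum_{1\le k<n}k^{10}N_k^{1+2/k}\Big).$$

For every fixed $\varepsilon>0$, the total time is therefore $O(n^{10}N^{1+\varepsilon})$, where $N$ is the number of outputs. With a matching lower bound, this determines where the hereditary analogue of Theorem 1 holds in the oracle model.

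**Theorem 3.** *For a hereditary class $\mathcal D$, the following are equivalent.*

1. *$\mathcal D$ has at most factorial speed.*
2. *There are a deterministic algorithm and a polynomial $p$ such that the algorithm solves Hereditary Enumeration with delay $p(n)$ for every hereditary $\mathcal C\subseteq\mathcal D$.*

This covers, for instance, every hereditary class of interval, permutation, circle, circular-arc or line graphs, and every hereditary class of bounded clique-width. The method also reaches two problems outside the scope of Theorem 3.

**Theorem 4.** *The following can be enumerated up to isomorphism, deterministically, without an oracle and with delay polynomial in $n$:*

1. *the perfect graphs with exactly $n$ vertices;*
2. *the induced subgraphs of any given graph with $n$ vertices.*

One entropy inequality removes both obstacles. Applied to the labeled copies of a single graph, it shows that the graph can be built vertex by vertex without ever losing much symmetry in one step. This yields a dictionary of the graphs found so far, in which any graph can be looked up in polynomial time. Applied to a whole level of the class, the inequality shows that some graph has few extensions. This yields a short list of candidates for the next level.

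Several ingredients come from earlier work. Identifying an object through stored isomorphisms between smaller objects is the principle of Schmalz's subgroup ladders [21] and of [18]. Our lookup uses it together with iterative compression [20]. Candidates are formed by gluing two graphs along a common induced subgraph, as in Apriori-style mining [11]. We schedule the gluings in the spirit of degree-based subgraph listing [4] and worst-case optimal joins [16].

**Outline.** Section 2 fixes notation and states the combinatorial lemmas. Section 3 presents the algorithm, and Section 4 proves Theorems 2 and 3. Section 5 proves Theorem 4. The proofs of the lemmas are in the Appendix.

## 2 Preliminaries

### 2.1 Sets and permutation groups

We use a RAM on which addresses and counters are handled in unit time. They have $O(n^2)$ bits, so charging for each bit costs only a polynomial factor. An oracle call takes one step once its argument is written. Tables indexed by subsets of $[k]$ are binary tries, with access time $O(k)$.

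A permutation group on at most $k$ points is stored as a list of at most $k^2$ generators. We use three standard facts [2, Chapter 1].

- Breadth-first search lists the first $m$ sets in the orbit of a set $X$ in time $O(mk^3)$. With each set $Y$ it finds a group element $\gamma_Y$ such that $\gamma_Y(X)=Y$.
- The elements $\gamma_{s(Y)}^{-1}s\gamma_Y$, where $s$ ranges over the generators and $Y$ over the whole orbit, generate the stabilizer of $X$ (Schreier's lemma).
- A list of $m$ generators can be reduced to at most $k^2$ generators in time $O(mk^2)$ (Sims's filter).

### 2.2 Graphs and extensions

Graphs are finite, simple and undirected. The *null graph* has no vertices. The neighborhood of $v$ in $G$ is written $\mathrm{nb}_G(v)$. The graphs $G-v$ are the *cards* of $G$.

For a graph $F$ on $[k-1]$ and a set $X\subseteq[k-1]$, let $F+X$ be the graph obtained by adding a vertex $k$ with neighborhood $X$. We extend each $\gamma\in\mathrm{Aut}(F)$ by $\gamma(k)=k$. It is then an isomorphism from $F+X$ to $F+\gamma(X)$.

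### 2.3 The index of a vertex

**Definition 5.** The *index* $\iota(G,v)$ is the size of the orbit of the set $\mathrm{nb}_G(v)$ under $\mathrm{Aut}(G-v)$.

**Example 6.** Let $G$ consist of a clique on $2m$ vertices, with $m\ge3$, and a vertex $v$ adjacent to half of the clique. Then $\iota(G,v)=\binom{2m}{m}$. Every other vertex has index 1.

For a set $B$ of graphs on $[k]$, a graph $G\in B$ and a vertex $v$, let
$$d_B(G,v)=|\{G'\in B: G'-v=G-v\}|.$$
Here equality is equality of labeled graphs. The next lemma is a form of Shearer's inequality [7].

**Lemma 7.** *Let $B$ be a nonempty set of graphs on $[k]$, with $k\ge1$. There are $G\in B$ and $v\in[k]$ such that $d_B(G,v)\le|B|^{2/k}$.*

The dictionary rests on two properties of indices.

**Lemma 8.** *Let $G$ be a graph of order $k\ge1$.*

1. *Some vertex $u$ satisfies $\iota(G,u)\le k^2$.*
2. *For distinct vertices $u$ and $v$, we have $\iota(G,u)\le(k-1)\,\iota(G-v,u)$.*

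## 3 The algorithm

The algorithm maintains a dictionary of graphs, called *representatives*. A representative of order $k$ has vertex set $[k]$, and we keep generators and the order of its automorphism group. A graph is *known* if it is isomorphic to a representative. There is also a partial transition table $\delta$. Initially the null graph is the only representative and $\delta$ is empty.

Three invariants are maintained.

- **(I1)** Representatives are pairwise non-isomorphic, and induced subgraphs of known graphs are known.
- **(I2)** In a representative, each vertex $j$ has index at most $j^2$ in the subgraph induced by $[j]$.
- **(I3)** Let $F$ be a representative of order $k-1$ and let $X\subseteq[k-1]$. Then $\delta(F,X)$ is defined exactly when $F+X$ is known and $\iota(F+X,k)\le k^3$. Its value is a pair $(R,\theta)$, where $R$ is a representative and $\theta:F+X\to R$ is an isomorphism.

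Figure 1 gives the pseudocode. The timing of the outputs is specified in Section 4.1.

```
Main(n)
   if the oracle accepts the one-vertex graph K1:  Insert(K1)
   for k = 1, ..., n-1, as long as some representative has order k:
      Extend(k)

Run(G; x_1, ..., x_m)
   (R, φ) ← (null graph, empty map)
   for j = 1, ..., m:
      X ← { φ(x_i) : i < j and x_i is adjacent to x_j }
      if δ(R, X) is undefined:  fail
      (R, θ) ← δ(R, X)
      φ ← θ ∘ (φ ∪ {x_j ↦ j})
   return (R, φ)

Lookup(G)                // vertices v_1, ..., v_k; fails if a Run fails
   (R, φ) ← (null graph, empty map)
   for i = 1, ..., k:
      (R, φ) ← Run(G; v_i, φ⁻¹(1), ..., φ⁻¹(i-1))
   return (R, φ)

Insert(G)                // G has order k, is not known, and its cards are known
   for each vertex w of G:
      (F_w, φ_w) ← Lookup(G - w)
      X_w ← φ_w(nb_G(w));  extend φ_w by w ↦ k
      O_w ← orbit of X_w under Aut(F_w), with elements γ_{w,Y};
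            abandon w as soon as O_w has more than k³ sets
   choose u with |O_u| ≤ k²;  store the representative R = F_u + X_u
   for each w not abandoned and each Y in O_w:
      δ(F_w, Y) ← (R, φ_u ∘ φ_w⁻¹ ∘ γ_{w,Y}⁻¹)
   compute generators and the order of Aut(R)

Extend(k)                // all lists A(F) start empty
   U ← set of representatives of order k
   for each H in U and each w in [k]:
      (F, φ) ← Lookup(H - w);  append (H, φ(nb_H(w))) to A(F)
   while U is not empty:
      choose F such that E_U(F) is nonempty and as small as possible
      for each X in E_U(F), each (H, Y) in A(F), each Z in {Y, Y ∪ {k}}:
         G ← (F + X) + Z                              // a candidate
         if the oracle accepts G and Lookup(G) fails:  Insert(G)
      remove from U every H that occurs in A(F)
```

*Figure 1. The algorithm. The sets $E_U(F)$ are defined in Section 3.3.*

### 3.1 Lookup

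The table $\delta$ is a deterministic automaton that reads a graph one vertex at a time. It has transitions only for vertices of small index, so the reading order matters. In Example 6, a run that reads $v$ last fails when $m$ is large.

By (I2), every known graph has a suitable order, but this order is available only once the graph has been identified. Lookup therefore identifies larger and larger induced subgraphs. It takes the stored order of the previous subgraph and puts the new vertex *first*. By Lemma 8(2), this raises the quadratic bound on indices to a cubic one, which $\delta$ still accepts. The run ends at a representative, whose own order again satisfies the quadratic bound. Hence the losses do not accumulate.

**Lemma 9.** *Assume (I1)–(I3). If $G$ is known, Lookup$(G)$ returns its representative $R$ and an isomorphism from $G$ to $R$. Otherwise it fails.*

### 3.2 Insert

Insert builds the new representative from a card whose missing vertex has index at most $k^2$. It then adds every transition into this representative that (I3) requires. There are at most $k^4$ of them.

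**Lemma 10.** *Assume (I1)–(I3). Let $G$ be a graph that is not known and whose cards are all known. Then Insert$(G)$ adds one representative, isomorphic to $G$, and preserves (I1)–(I3). The order of its automorphism group and $O(k^4)$ generators can be obtained from the data of the first loop in time $O(k^5)$.*

### 3.3 Extend

Let $U$ be a set of representatives of order $k$, and $F$ a representative of order $k-1$. Define
$$E_U(F)=\{X\subseteq[k-1]: F+X\text{ is isomorphic to a member of }U\}.$$

Every graph of order $k+1$ is obtained by gluing two of its cards along a common graph $F$. Gluing all pairs would be too expensive when $F$ has many extensions. Extend therefore picks an $F$ with few extensions in $U$ and glues these to all the entries of $A(F)$. It then removes them from $U$. Lemma 7 guarantees that a cheap choice of $F$ remains available until $U$ is empty.

Put $D_k=k^2N_k^{2/k}$.

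**Lemma 11.** *Suppose that the known graphs of order at most $k$ are exactly the graphs of $\mathcal C$ of order at most $k$. The following hold during Extend$(k)$.*

1. *The set $E_U(F)$ is the union of the $\mathrm{Aut}(F)$-orbits of the sets $Y$ such that $(H,Y)$ occurs in $A(F)$ with $H\in U$. Counting list entries with multiplicity,*
$$|E_U(F)|=\sum_{(H,Y)\in A(F),\ H\in U}\frac{|\mathrm{Aut}(F)|}{|\mathrm{Aut}(H)|}.$$
2. *Every chosen $F$ satisfies $|E_U(F)|\le D_k$, and at most $2kN_kD_k$ candidates are formed.*
3. *Every graph of order $k+1$ whose cards all belong to $\mathcal C$ is isomorphic to a candidate.*

The cards of an accepted candidate belong to $\mathcal C$, so every call to Insert meets its precondition. By item 3 and induction on $k$, Main stores exactly one representative of each required isomorphism type.

## 4 Complexity analysis

### 4.1 Time complexity

**Lookup.** On a graph of order $k$, Lookup follows $O(k^2)$ transitions. Each takes time $O(k)$, for a total of $O(k^3)$.

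**Insert.** The $k$ lookups cost $O(k^4)$. Each of the $k$ orbit searches visits at most $k^3+1$ sets and costs $O(k^6)$. Writing the transitions costs $O(k^5)$, and filtering the generators of Lemma 10 costs $O(k^6)$. The total is $O(k^7)$.

**Extend.** Building the lists costs $O(k^4N_k)$.

We keep the positive values $|E_U(F)|$ in a priority queue, using the formula of Lemma 11(1). Removing a graph from $U$ changes at most $k$ values. A queue operation costs $O(\log(2kN_k))=O(k^2)$, so all queue operations cost $O(k^3N_k)$.

The set $E_U(F)$ itself is listed only when $F$ is chosen. There are at most $N_k$ choices, so these orbit searches cost $O(k^3N_kD_k)$ in all.

Finally, each candidate costs $O(k^7)$. By Lemma 11(2), Extend$(k)$ takes time
$$O(k^8N_kD_k)=O(k^{10}N_k^{1+2/k}).\tag{1}$$

**Total.** Output the null graph first. When Extend$(k)$ starts, the $N_k$ representatives of order $k$ are available. The bit length of $N_k$ gives $N_k^{2/k}$ up to a constant factor. By (1), we can therefore cut the execution of Extend$(k)$ into at most $N_k$ blocks of $O(k^{10}N_k^{2/k})$ steps. Output one representative of order $k$ before each block, and any remaining ones after the last block. The representatives of order $n$ are output at the end. This proves Theorem 2.

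If $L_k\le k^{ck}$, then $N_k^{2/k}\le k^{2c}$ and the delay is $O(n^{2c+10})$. The same bound holds for every subclass. This proves that (1) implies (2) in Theorem 3.

### 4.2 Memory usage

A representative of order $k$ and its incoming transitions occupy $O(k^5)$ words. Extend$(k)$ needs $O(k^2N_k+kD_k)=O(k^3N_k)$ further words. The algorithm thus uses $O(n^5N)$ words for $N$ outputs. Like the algorithm of [18], it may use exponential space.

### 4.3 Lower bound

Fix a nonempty hereditary class $\mathcal D$, and let $T_n$ be its number of isomorphism types of order at most $n$. Run a correct deterministic algorithm on input $n$ and on the class $\mathcal C$ of graphs of $\mathcal D$ of order less than $n$.

The algorithm must query a copy of every graph $G\in\mathcal D$ of order $n$. Otherwise it would behave identically on the hereditary class obtained by adding the copies of $G$ to $\mathcal C$, and it would miss $G$.

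If the delay is at most $p(n)$, it follows that
$$T_n-T_{n-1}\le p(n)(T_{n-1}+1)\le2p(n)\,T_{n-1}.$$
Hence $T_n\le\prod_{j\le n}(2p(j)+1)=n^{O(n)}$. The class $\mathcal D$ has at most $n!\,T_n$ graphs on $[n]$, so it has at most factorial speed. This completes the proof of Theorem 3.

The same argument shows that the total time of Theorem 2 is optimal in the worst case, up to a polynomial factor. Let $\mathcal D$ be the class of all graphs and let $n=k+1$. The number of unlabeled graphs of order $k$ is asymptotic to $2^{\binom k2}/k!$ [10]. Thus the algorithm must make $\Omega(2^kN_k/k)$ queries, which is $\Omega(N_k^{1+2/k}/k)$.

## 5 Extensions

### 5.1 Graphs of a prescribed order

Suppose that $\mathcal C$ is closed under adding an isolated vertex. A *flip* adds or deletes one edge. Let $M_k$ be the number of isomorphism types of order $k$ that can be reached from the edgeless graph by flips without leaving $\mathcal C$.

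**Proposition 12.** *Let $\mathcal C$ be hereditary and closed under adding an isolated vertex. Suppose that a polynomial $q$ satisfies*
$$N_k^{1+2/k}\le q(k)\max(N_k,M_{k+1})\qquad\text{for all }k\ge1.$$
*Then, given a membership oracle, the graphs of $\mathcal C$ with exactly $n$ vertices can be enumerated up to isomorphism with polynomial delay.*

The inequality holds in particular when the speed is at most factorial. As in [8], the proof lets easy outputs pay for hard ones.

*Proof.* Before Extend$(k)$, insert the edgeless graph of order $k+1$ and search from it by flips. That is, for each new representative, try all flips and insert the results that belong to $\mathcal C$ and are not known. Their cards are known, so the insertions are valid. The search stores $M_{k+1}$ representatives at polynomial cost each. Lemma 11 still applies afterwards.

Whenever a graph without isolated vertices is stored, including the null graph, pad it to order $n$ with isolated vertices and put it in an output queue. Each required isomorphism type is enqueued exactly once.

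Let $P\ge1$ be the number of graphs enqueued so far. Distinct representatives of the same order remain non-isomorphic when their isolated vertices are deleted, and the resulting graphs are known by (I1). Thus $P$ is at least the current number of representatives of any one order.

Consequently, the searches have so far taken time $n^{O(1)}P$. Moreover, once Extend$(k)$ has started, we have $P\ge\max(N_k,M_{k+1})$. By (1), that call takes time $O(k^{10}q(k)P)$. So there is a polynomial $p$ such that the elapsed time never exceeds $p(n)P$.

We conclude by the usual buffering argument [3]. Release one graph after every $p(n)$ steps, and empty the queue at the end. At least $i$ graphs have been enqueued by step $i\,p(n)$, so a graph is always available when needed. ∎

### 5.2 Perfect graphs

A graph is *unipolar* if it has a clique, possibly empty, whose deletion leaves a disjoint union of cliques. Unipolar graphs and their complements are perfect.

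**Theorem 13 (Prömel and Steger [17]; see also [13]).** *Among the perfect graphs on $[k]$, the proportion that are unipolar or have a unipolar complement tends to 1 as $k\to\infty$.*

We deduce from this that the class grows fast enough to pay for all the candidates.

**Lemma 14.** *For the class of perfect graphs, $N_k^{1+2/k}=O(k^3M_{k+1})$.*

Perfect graphs are closed under adding an isolated vertex and can be recognized in polynomial time [5, 6]. Proposition 12 and Lemma 14 therefore prove Theorem 4(1).

### 5.3 Related problems

**Induced subgraphs of a given graph.** Deciding whether one graph is an induced subgraph of another is NP-complete, so we avoid membership tests. Start with the initial dictionary, output the null graph, and call the following procedure on the input graph.

```
Visit(G)
   if Lookup(G) fails:
      for each vertex v of G:  Visit(G - v)
      Insert(G);  output G
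```

By induction, $G$ is known when Visit$(G)$ returns. The recursive calls insert only smaller graphs, so the precondition of Insert holds. By (I1), every type of induced subgraph is output exactly once.

A call whose lookup fails ends with an output. Between two outputs, only $O(n)$ such calls are active, since the recursion depth is at most $n+1$. Each makes at most $n$ recursive calls. The delay is thus the time of $O(n^2)$ lookups and one insertion, which is $O(n^7)$. This proves Theorem 4(2).

**Minimal forbidden induced subgraphs.** By Lemma 11(3), every minimal forbidden induced subgraph of order $k+1\ge2$ appears as a candidate. Querying its cards recognizes it. It can then be inserted with a mark that excludes it from later calls to Extend, which preserves the invariants. Hence all minimal forbidden induced subgraphs of order at most $n$ are obtained, without duplicates, within the total time of Theorem 2.

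## 6 Perspectives

The lower bound in Theorem 3 concerns algorithms that know the class only through its oracle. Perfect graphs show that an individual class of larger speed may still admit polynomial delay. We do not know whether this holds for every class with finitely many forbidden induced subgraphs.

Our dictionary does not give a polynomial-time isomorphism test, because it can store a graph only after all its induced subgraphs. This is also the source of its memory usage. It remains open whether every hereditary class of at most factorial speed admits polynomial delay together with polynomial space.

## References

1. L. Babai. Canonical form for graphs in quasipolynomial time: preliminary report. *STOC*, 2019.
2. P. J. Cameron. *Permutation Groups*. Cambridge University Press, 1999.
3. F. Capelli, Y. Strozecki. Incremental delay enumeration: space and time. *Discrete Appl. Math.* 268, 2019.
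4. N. Chiba, T. Nishizeki. Arboricity and subgraph listing algorithms. *SIAM J. Comput.* 14, 1985.
5. M. Chudnovsky, G. Cornuéjols, X. Liu, P. Seymour, K. Vušković. Recognizing Berge graphs. *Combinatorica* 25, 2005.
6. M. Chudnovsky, N. Robertson, P. Seymour, R. Thomas. The strong perfect graph theorem. *Ann. of Math.* 164, 2006.
7. F. R. K. Chung, R. L. Graham, P. Frankl, J. B. Shearer. Some intersection theorems for ordered sets and graphs. *J. Combin. Theory Ser. A* 43, 1986.
8. L. A. Goldberg. Efficient algorithms for listing unlabeled graphs. *J. Algorithms* 13, 1992.
9. M. T. Hajiaghayi, M. JafariRaviz. Deterministic graph isomorphism in $n^{o(\log n)}$ time. arXiv:2612.39483, 2026.
10. F. Harary, E. M. Palmer. *Graphical Enumeration*. Academic Press, 1973.
11. A. Inokuchi, T. Washio, H. Motoda. An Apriori-based algorithm for mining frequent substructures from graph data. *PKDD*, 2000.
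12. J. Kawahara, T. Saitoh, H. Takeda, R. Yoshinaka, Y. Yoshioka. Efficient non-isomorphic graph enumeration algorithms for subclasses of perfect graphs. arXiv:2212.07119, 2022.
13. C. McDiarmid, N. Yolov. Random perfect graphs. arXiv:1604.00890, 2016.
14. B. D. McKay. Isomorph-free exhaustive generation. *J. Algorithms* 26, 1998.
15. P. Mikos. Efficient enumeration of non-isomorphic interval graphs. arXiv:1906.04094, 2019.
16. H. Q. Ngo, E. Porat, C. Ré, A. Rudra. Worst-case optimal join algorithms. *J. ACM* 65, 2018.
17. H. J. Prömel, A. Steger. Almost all Berge graphs are perfect. *Combin. Probab. Comput.* 1, 1992.
18. J. Ramon, S. Nijssen. Polynomial-delay enumeration of monotonic graph classes. *J. Mach. Learn. Res.* 10, 2009.
19. R. C. Read. Every one a winner. *Ann. Discrete Math.* 2, 1978.
20. B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.* 32, 2004.
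21. B. Schmalz. Verwendung von Untergruppenleitern zur Bestimmung von Doppelnebenklassen. *Bayreuther Math. Schriften* 31, 1990.
22. K. Yamazaki, T. Saitoh, M. Kiyomi, R. Uehara. Enumeration of nonisomorphic interval graphs and nonisomorphic permutation graphs. *Theoret. Comput. Sci.* 806, 2020.

## Appendix: Proofs

### A.1 Proof of Lemma 7

Let $\mathbf G$ be uniformly distributed on $B$, and let $h$ denote Shannon entropy. Fix an order on the two-element subsets $e$ of $[k]$, and let $Z_e$ indicate whether $e$ is an edge of $\mathbf G$.

Given $\mathbf G-v$, the graph $\mathbf G$ is uniform among $d_B(\mathbf G,v)$ possibilities. By the chain rule, and because dropping conditions cannot decrease entropy,
$$
\mathbb E\log d_B(\mathbf G,v)
=\sum_{e\ni v}h\big(Z_e\mid (Z_f)_{v\notin f\text{ or }f<e}\big)
\le\sum_{e\ni v}h\big(Z_e\mid (Z_f)_{f<e}\big).
$$
Sum over $v$. Each pair $e$ occurs twice on the right, so
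$$\sum_{v\in[k]}\mathbb E\log d_B(\mathbf G,v)\le2h(\mathbf G)=2\log|B|.$$
Hence some $G$ and $v$ satisfy $\log d_B(G,v)\le\frac2k\log|B|$. ∎

### A.2 Proof of Lemma 8

(1) Let $B$ be the set of graphs on $[k]$ isomorphic to $G$, so that $|B|\le k!$. Lemma 7 gives $G'\in B$ and a vertex $u$ with $d_B(G',u)\le(k!)^{2/k}\le k^2$.

Replacing the neighborhood of $u$ by any set in its $\mathrm{Aut}(G'-u)$-orbit gives a graph of $B$ with the same card $G'-u$. Thus $\iota(G',u)\le d_B(G',u)$. Indices are preserved by isomorphisms, so $G$ also has a vertex of index at most $k^2$.

(2) Let $\Gamma=\mathrm{Aut}(G-u)$, let $\Gamma_v$ be the stabilizer of $v$, and let $X=\mathrm{nb}_G(u)$. An element $\gamma\in\Gamma_v$ restricts to an automorphism of $G-u-v$. Since $\gamma$ fixes $v$, the set $\gamma(X)$ is determined by $\gamma(X\setminus\{v\})$. The $\Gamma_v$-orbit of $X$ therefore has at most $\iota(G-v,u)$ elements.

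The group $\Gamma$ is a union of at most $k-1$ left cosets of $\Gamma_v$. So the $\Gamma$-orbit of $X$ is a union of at most $k-1$ images of its $\Gamma_v$-orbit. ∎

### A.3 Proof of Lemma 9

By (I3), after step $j$ of Run the map $\varphi$ is an isomorphism from $G[x_1,\dots,x_j]$ to the current representative. Thus any answer of Lookup is correct, and Lookup fails if $G$ is not known.

Suppose that $G$ is known. By (I1), so are its induced subgraphs. Assume that the first $i-1$ runs succeeded, and put $u_j=\varphi^{-1}(j)$ for $j<i$. By (I2),
$$\iota(G[u_1,\dots,u_j],u_j)\le j^2.$$
Run $i$ first reads $v_i$, which has index 1 in the one-vertex graph. At step $j+1$ it reads $u_j$, and Lemma 8(2) gives
$$\iota(G[v_i,u_1,\dots,u_j],u_j)\le j\cdot j^2\le(j+1)^3.$$
By (I3), all these transitions are defined. Hence run $i$ succeeds, and the claim follows by induction on $i$. ∎

### A.4 Proof of Lemma 10

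By Lemma 9 the lookups succeed. Each extended map $\varphi_w$ is an isomorphism from $G$ to $F_w+X_w$, and the full orbit of $X_w$ has size $\iota(G,w)$. The vertex $u$ exists by Lemma 8(1).

*Invariants.* (I1) is preserved because $G$ was not known and its cards were. For the new representative $R=F_u+X_u$, (I2) holds at vertex $k$ by the choice of $u$, and at the other vertices because it holds for $F_u$.

For (I3), take a vertex $w$ that was not abandoned and a set $Y\in O_w$. Then $\iota(F_w+Y,k)=|O_w|\le k^3$, and $\varphi_u\varphi_w^{-1}\gamma_{w,Y}^{-1}$ is an isomorphism from $F_w+Y$ to $R$. So every new entry is correct.

Conversely, let $F$ be a representative and let $\psi:G\to F+X$ be an isomorphism, with $\iota(F+X,k)\le k^3$. Put $w=\psi^{-1}(k)$. Then $w$ was not abandoned, and $F=F_w$ by (I1). The map $\psi\varphi_w^{-1}$ restricts to an automorphism of $F$ that sends $X_w$ to $X$. Hence $X\in O_w$, and the entry $\delta(F,X)$ was written.

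No transition out of $R$ is required. Indeed, if some $R+X$ were known, then $G$ would already have been known by (I1).

*Automorphisms.* The stabilizer of the vertex $k$ in $\mathrm{Aut}(R)$ is the stabilizer of $X_u$ in $\mathrm{Aut}(F_u)$. Its order is $|\mathrm{Aut}(F_u)|/|O_u|$, and Schreier's lemma gives at most $k^4$ generators for it.

Let $W=\{w: F_w=F_u\text{ and }X_w\in O_u\}$. For $w\in W$, the map
$$\rho_w=\varphi_u\varphi_w^{-1}\gamma_{u,X_w}$$
is an automorphism of $R$ that sends $k$ to $\varphi_u(w)$. Conversely, suppose that $\alpha\in\mathrm{Aut}(G)$ sends $u$ to $w$. Then $\varphi_w\alpha\varphi_u^{-1}$ is an isomorphism from $F_u+X_u$ to $F_w+X_w$ that fixes $k$, so $w\in W$.

The orbit of $k$ in $R$ is therefore $\varphi_u(W)$. It follows that the maps $\rho_w$ and the Schreier generators together generate $\mathrm{Aut}(R)$, and that
$$|\mathrm{Aut}(R)|=|W|\,|\mathrm{Aut}(F_u)|/|O_u|.$$
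Each generator is computed in time $O(k)$. ∎

### A.5 Proof of Lemma 11

(1) Fix $H\in U$. The entries of $A(F)$ with first component $H$ correspond to the vertices $w$ such that $H-w\cong F$. Let $m$ be their number.

Consider the pairs $(X,\psi)$ where $\psi:H\to F+X$ is an isomorphism. Choosing such a pair amounts to choosing one of these vertices $w=\psi^{-1}(k)$ and an isomorphism from $H-w$ to $F$. For a fixed $w$, with entry $(H,Y)$, the resulting sets $X$ form the orbit of $Y$. This gives the description of $E_U(F)$.

There are $m\,|\mathrm{Aut}(F)|$ such pairs, and each $X$ with $F+X\cong H$ occurs in exactly $|\mathrm{Aut}(H)|$ of them. Different representatives $H$ give disjoint families of sets $X$. Summing over $H\in U$ gives the formula.

(2) At the start of an iteration, let $B$ be the set of graphs on $[k]$ isomorphic to a member of $U$. It is nonempty and $|B|\le k!\,N_k$. Take $G\in B$ and $v$ from Lemma 7, and let $F$ be the representative of $G-v$. A fixed isomorphism from $G-v$ to $F$ identifies the graphs counted by $d_B(G,v)$ with the sets in $E_U(F)$. Hence
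$$1\le|E_U(F)|\le(k!\,N_k)^{2/k}\le D_k.$$
The minimum chosen by the algorithm is no larger.

After $F$ has been chosen, $E_U(F)$ is empty, so $F$ is never chosen again. The lists have total length $kN_k$. The number of candidates is therefore at most $\sum_F2D_k|A(F)|=2kN_kD_k$.

(3) Let $G$ be such a graph, and fix any vertex $v$. Consider the iteration that removes the representative of $G-v$ from $U$, and let $F$ be the graph chosen in that iteration. Then $F\cong G-v-u$ for some vertex $u\ne v$.

Let $H$ be the representative of $G-u$; it need not still belong to $U$. Let $w$ be the image of $v$ under an isomorphism from $G-u$ to $H$. Since $H-w\cong F$, the first loop placed an entry $(H,Y)$ for $w$ in $A(F)$. Composing with the isomorphism used for that entry gives an isomorphism $\psi:G-u-v\to F$ such that
$$\psi(\mathrm{nb}_G(v)\setminus\{u\})=Y.$$

Put $X=\psi(\mathrm{nb}_G(u)\setminus\{v\})$. Then $F+X\cong G-v$, so $X\in E_U(F)$ during this iteration. Take $Z=Y\cup\{k\}$ if $u$ and $v$ are adjacent, and $Z=Y$ otherwise. Extending $\psi$ by $u\mapsto k$ and $v\mapsto k+1$ gives an isomorphism from $G$ to the candidate $(F+X)+Z$. ∎

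### A.6 Proof of Lemma 14

Let $Q_k$ be the number of unipolar graphs on $[k]$, with $Q_0=1$. By Theorem 13, there is a constant $c\ge1$ such that $L_k\le cQ_k$ for all $k\ge0$. We call the deleted clique of a unipolar graph its *center*.

*Step 1: unipolar graphs are reachable by flips.* Consider a unipolar graph with at least one edge. If an edge joins the center to the other vertices, deleting it leaves a unipolar graph. Otherwise the graph is a disjoint union of cliques. In that case take a component $K$ with at least two vertices and a vertex $x\in K$, and use $K-x$ as the center. This brings us back to the first case. Every unipolar graph can thus be reduced to the edgeless graph through unipolar graphs, and
$$M_k\ge Q_k/k!.\tag{2}$$

*Step 2: growth.* A unipolar graph is specified by its partition into the center and the other cliques, together with the edges leaving the center. Hence $Q_k\le(k+1)^k2^{k^2/4}$, and
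$$N_k^{2/k}\le L_k^{2/k}\le c^2(k+1)^2\,2^{k/2}.\tag{3}$$

Now take a unipolar graph on $[k]$ with center $C$. The vertex $k+1$ can join the center, with arbitrary neighbors outside it. It can also form a new clique by itself, with arbitrary neighbors in $C$. This gives at least $\max(2^{k-|C|},2^{|C|})$ unipolar extensions, so
$$Q_{k+1}\ge2^{k/2}Q_k.\tag{4}$$

*Step 3: unlabeled graphs.* By Burnside's lemma, $k!\,N_k=\sum_\pi\mathrm{fix}(\pi)$, where $\mathrm{fix}(\pi)$ counts the perfect graphs on $[k]$ that are invariant under the permutation $\pi$.

Let $\pi$ have $t$ nontrivial cycles, of lengths $a_1,\dots,a_t$, and put $j=\sum_i(a_i-1)$. Then $t\le k/2$ and $j+t\le k$. Choose a set $S$ containing one vertex from each cycle, including the fixed points. It has $k-j$ elements.

An invariant graph is determined by its subgraph on $S$ and by one bit for each $\pi$-orbit of vertex pairs that has no pair inside $S$. We count these orbits.

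- None of them involves a fixed point.
- At most $\lfloor a/2\rfloor\le a-1$ lie inside a cycle of length $a$.
- Exactly $\gcd(a,b)-1\le\frac12\big((a-1)+(b-1)\big)$ lie between two cycles of lengths $a$ and $b$.

Their total is at most $j+j(t-1)/2=j(t+1)/2$. The subgraph on $S$ is perfect, so it has at most $cQ_{k-j}$ possibilities. Iterating (4) gives $Q_k\ge2^{j(2k-j-1)/4}Q_{k-j}$. Therefore
$$
\mathrm{fix}(\pi)\le cQ_{k-j}\,2^{j(t+1)/2}
\le cQ_k\,2^{-j(2k-j-2t-3)/4}
\le cQ_k\,2^{-j(k-6)/8},
$$
where the last inequality uses $j+2t\le3k/2$.

Such a permutation is a product of $j$ transpositions, so at most $k^{2j}$ permutations have a given value of $j$. For large $k$ we have $k^22^{-(k-6)/8}\le1/2$, and then
$$k!\,N_k\le cQ_k\sum_{j\ge0}\big(k^22^{-(k-6)/8}\big)^j\le2cQ_k.\tag{5}$$

*Conclusion.* Applying (5) and (3), then (4), then (2), we obtain
$$
N_k^{1+2/k}
=O\Big(k^2\,2^{k/2}\,\frac{Q_k}{k!}\Big)
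=O\Big(k^3\,\frac{Q_{k+1}}{(k+1)!}\Big)
=O(k^3M_{k+1}).\qquad∎
$$
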